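\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ve}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rem}{\operatorname{rem}}
\newcommand{\Res}{\operatornamewithlimits{Res}}

\begin{document}
\title[Integrable deformations of the Toda chain]
{Integrable deformations of the Toda chain via the two-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

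\begin{abstract}
We classify, to all orders, the local deformations of the classical and the quantum Toda chain which keep a cubic conserved charge. Up to local conjugations and linear changes of the charges they are all bilocal (generalized $T\bar T$) deformations. In particular one charge forces a whole commuting hierarchy. We show that every formal pair interaction with an exponential tail can be completed by many-body terms to an integrable system, uniquely up to conjugation. In the classical case we give the completion in closed form. For pair potentials we identify its lattice energy with a generating function of Chern numbers of generalized Kummer varieties.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Toda chain is the system of particles on a line with Hamiltonian $\frac12\sum p_i^2+\sum q_i$, where $q_i=e^{r_i-r_{i+1}}$. It is the dilute limit of systems whose repulsive forces decay exponentially. Among Hamiltonians of a prescribed shape its integrability is exceptional: see \cite{KT} for finite sums of exponentials, and \cite{KKT} for nearest neighbour interactions. The picture changes if each order of a perturbation may involve more particles than the previous one, and may depend on their momenta. Our aim is to find all integrable perturbations of this kind.

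The corresponding problem for spin chains arose in gauge theory. Beisert and Klose \cite{BK} solved the commutation relation between two charges to low order. Bargheer, Beisert and Loebbert \cite{BBL} produced deformations to all orders by means of boost and bilocal generators, and these account for all the parameters found in \cite{BK}. The bilocal ones are lattice versions of the $T\bar T$-type deformations of Smirnov and Zamolodchikov \cite{SZ}; see \cite{PJT}, \cite{MSY}, \cite{DDY}. Such generators have recently been used to construct perturbations of classical lattices, among them the Toda chain, which preserve integrability to first order \cite{VMSM}. These constructions leave open whether there are other deformations. We prove that for the Toda chain, classical or quantum, there are none (Theorem~\ref{thm:class}).

We only assume that the cubic charge survives, and obtain the other charges as a consequence. A criterion of this kind was proposed for spin chains by Grabowski and Mathieu \cite{GM}. Hokkyo \cite{Ho} proved a form of it for nearest neighbour chains whose charge comes from a boost operator. It fails for certain bosonic chains \cite{SS}. We need no boost operator, and no bound on the growth of the range with the order.

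A second question is which two-body problems occur in integrable many-body systems. Doyon, H\"ubner and Yoshimura \cite{DHY1}, \cite{DHY2} constructed classical systems whose scattering shift is any nonnegative even $C^1$ function. Their particles pass through each other, and the logarithmically singular shifts of Toda type are not in this class. We prescribe the two-body Hamiltonian itself, and we also treat the quantum case. For instance, let $V(q)=q+\cdots$ be any power series. Then $\frac12\sum p_i^2+\sum V(q_i)$ becomes integrable for all numbers of particles after the addition of terms linking three or more consecutive particles, and these terms are unique up to conjugation (Theorem~\ref{thm:compl}).

Thus every conjugation invariant of the many-body system is a function of $V$. The simplest one is the energy per particle of the equally spaced lattice at rest. In the classical case we show that its coefficient of $q^n$ is, up to the factor $\pm n^{-3}$, a complex genus of the generalized Kummer variety of dimension $2n-2$. The genus is read off from the two-body scattering (Theorem~\ref{thm:kummer}). For the $\sinh^{-2}$ potential this is the formula of G\"ottsche and Soergel \cite{GS} for the Euler number.

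The classification is a statement about formal series whose terms are polynomial in the $p_i$ and $q_i$. We prove convergence only for the classical closed form, and we do not treat periodic chains.

In Sect.~\ref{sec:back} we fix the class of Hamiltonians and recall the bilocal flows. In Sect.~\ref{sec:two} we determine the invariants of two particles. Sect.~\ref{sec:class} contains the classification. Its main step is an upper bound for the number of infinitesimal deformations, which comes from a pair of crossing resonances. In Sect.~\ref{sec:explicit} we give the classical closed form, and in Sect.~\ref{sec:kummer} we compute the lattice energy. For the latter we need an equation for the leading part of an instanton partition function, which is proved in Appendix~\ref{sec:app}.

\section{Background and notation}\label{sec:back}

\subsection{Local functionals}
Let $\cA$ be the $\C[\hbar]$-algebra generated by commuting elements $p_i$ and commuting elements $q_i$ $(i\in\Z)$ with
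\[
[q_i,p_j]=\hbar(\delta_{i,j}-\delta_{i+1,j})q_i .
\]
We put $\{f,g\}:=\hbar^{-1}[f,g]$. This is the {\it quantum case}. The {\it classical case} is obtained by putting $\hbar=0$; then $q_i=e^{r_i-r_{i+1}}$ for canonical coordinates $r_i,p_i$. Statements made without qualification hold in both cases.

We give $p_i$ and $\hbar$ the {\it weight} $1$, and $q_i$ the weight $2$. The bracket lowers the weight by $1$. We allow infinite sums of terms of increasing weight, and write $O(w)$ for terms of weight at least $w$.

The monomials in the $p_i$, multiplied on the right by the $q^{\vec n}=\prod q_i^{n_i}$, form a basis of $\cA$ over $\C[\hbar]$. We call $\sum n_i$ the {\it degree} of $\vec n$. We denote the unit vectors by $e_i$, and put $\alpha_{ij}:=e_i+\dots+e_{j-1}$ for $i<j$. In the classical case
\begin{equation}\label{eq:bracket}
\{fq^{\vec m},gq^{\vec n}\}=(f\,\partial_{\vec m}g-g\,\partial_{\vec n}f)\,q^{\vec m+\vec n}
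\end{equation}
for functions $f,g$ of the momenta. Here $\partial_{\vec n}:=\sum n_i(\partial_i-\partial_{i+1})$ and $\partial_i:=\partial/\partial p_i$.

Let $S$ be the shift of the indices. A homogeneous {\it local functional} is a formal sum $F=\sum_{i\in\Z}S^if$, where the {\it density} $f\in\cA$ is homogeneous and is taken modulo $(S-1)\cA$. Local functionals form a Lie algebra. We write $F=\sum F_{\vec n}q^{\vec n}$. If $F$ is homogeneous, then $F_{\vec n}$ is a polynomial for $\vec n\ne0$, and $F_0$ is a formal sum whose partial derivatives are polynomials. The monomials modulo $S$ form a basis. Hence every classical local functional has a quantum lift, and a quantum one with classical limit $0$ is uniquely divisible by $\hbar$.

\subsection{Cluster functionals}
A monomial is {\it connected} if, for some $i\le j$, it involves only $p_i,\dots,p_j,q_i,\dots,q_{j-1}$ and is divisible by $q^{\alpha_{ij}}$ (with $\alpha_{ii}=0$). A {\it cluster functional} is a local functional made of connected monomials. These form a Lie subalgebra.

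Let $\cA_N$ be the completed algebra generated by $p_1,\dots,p_N,q_1,\dots,q_{N-1}$. For a cluster functional $F$ let $F^{[N]}\in\cA_N$ be the sum of its terms living on the particles $1,\dots,N$. A constant density is counted once for each particle. The map $F\mapsto F^{[N]}$ preserves brackets, and
\begin{equation}\label{eq:additive}
F^{[k+l]}\big|_{q_k=0}=F^{[k]}\otimes1+1\otimes F^{[l]}\qquad(k,l\ge1).
\end{equation}
Thus groups of particles which are infinitely far apart do not interact. Conversely, a sequence $(F^{[N]})_{N\ge1}$ satisfying \eqref{eq:additive} comes from a unique cluster functional. Its density is the sum over $N$ of the terms of $F^{[N]}$ divisible by $q_1\cdots q_{N-1}$.

\subsection{The Toda chain and its deformations}
Put $P_0=1$, $P_1=x-p_1$ and
\begin{equation}\label{eq:toda}
P_{N+1}=(x-p_{N+1})P_N-q_NP_{N-1}.
\end{equation}
The coefficients of $P_N$ commute with each other (\cite{Fl}, \cite{Sk}). We define $T_0^{[N]}:=N$ and $\sum_{k\ge1}T_k^{[N]}x^{-k}:=-\log(x^{-N}P_N)$. As $P_N$ factorizes when one of the $q_i$ vanishes, $T_k$ is a cluster functional of weight $k$. We have
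\[
T_2=\frac12\sum p_i^2+\sum q_i,\qquad
T_3=\frac13\sum p_i^3+\sum s_iq_i,\qquad s_i:=p_i+p_{i+1}.
\]

\begin{Definition}
(1) A {\it chain} is a local functional $H=T_2+O(3)$. It is {\it integrable} if $\{H,K\}=0$ for some local functional $K=T_3+O(4)$.

(2) A {\it hierarchy} is a sequence $(Q_k)_{k\ge0}$ of commuting cluster functionals with $Q_0=T_0$, $Q_k=T_k+O(k+1)$ and $Q_k^{[1]}=T_k^{[1]}$.

(3) A {\it gauge transformation} is an automorphism $e^{\ad X}$, where $\ad X=\{X,\cdot\,\}$ and $X=O(2)$ is a local functional. It is a {\it cluster} gauge transformation if $X$ is a cluster functional.

(4) A {\it two-body Hamiltonian} is an element $h=T_2^{[2]}+O(3)$ of $\cA_2$ with $h-T_2^{[2]}\in q_1\cA_2$. A {\it completion} of $h$ is a chain $H$ which is a cluster functional and satisfies $H^{[2]}=h$.
\end{Definition}

By the Campbell--Hausdorff formula the gauge transformations form a group. It contains the infinite products whose generators have weights tending to infinity. The same holds for the cluster ones.

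\subsection{Bilocal flows}
We put the construction of \cite{BBL} into the form which we need. For sequences $F^{[N]},G^{[N]}\in\cA_N$ let $f_j:=F^{[j]}-F^{[j-1]}$ and $g_j:=G^{[j]}-G^{[j-1]}$, where $F^{[0]}=G^{[0]}=0$. Put
\[
[F|G]^{[N]}:=\sum_{1\le i<j\le N}(f_ig_j-g_if_j).
\]
The case $F=T_0$ plays the role of the boost. If $F,G$ satisfy \eqref{eq:additive}, then
\begin{equation}\label{eq:cross}
\begin{split}
[F|G]^{[k+l]}\big|_{q_k=0}={}&[F|G]^{[k]}\otimes1+1\otimes[F|G]^{[l]}\\
&+F^{[k]}\otimes G^{[l]}-G^{[k]}\otimes F^{[l]}.
\end{split}
\end{equation}
A {\it bilocal generator} is a homogeneous sum $B=\sum_{a<b}c_{ab}[T_a|T_b]$ with $c_{ab}\in\C[\hbar]$. Since the $T_j$ commute, \eqref{eq:cross} shows that $\{B,T_j\}$ is a cluster functional. Its one-particle part is $0$.

\begin{Lemma}\label{lem:flow}
Let $(Q_j)$ be a hierarchy, and let $B$ as above have weight $d+1\ge2$. The equations
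\[
\frac{d}{dt}Q_j(t)=\Bigl\{\sum_{a<b}c_{ab}[Q_a(t)|Q_b(t)],\,Q_j(t)\Bigr\},\qquad Q_j(0)=Q_j,
\]
have a unique solution. It is a hierarchy for every $t$, and
$Q_j(1)=Q_j+\{B,T_j\}+O(j+d+1)$.
\end{Lemma}

We call the passage from $(Q_j)$ to $(Q_j(1))$ a {\it bilocal flow}.

\begin{proof}
We solve the equations in the algebras $\cA_N$. The right hand side raises the weight by at least $d$. So there is a unique solution, polynomial in $t$ in each weight, and it has the stated leading term. The one-particle parts are constant. By the Jacobi identity $\{Q_i(t),Q_j(t)\}$ satisfies a linear equation with initial value $0$, so it vanishes.

Suppose that each $Q_j(t)$ satisfies \eqref{eq:additive} up to $O(j+r)$. We apply \eqref{eq:cross} to the right hand side of the equation. The terms $Q_a\otimes Q_b$ commute with $Q_j\otimes1+1\otimes Q_j$. Hence $\frac d{dt}Q_j(t)$, and therefore $Q_j(t)$, satisfies \eqref{eq:additive} up to $O(j+r+1)$. Induction on $r$ finishes the proof.
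\end{proof}

\section{Computation of the two-body invariants}\label{sec:two}

In this section we write $p=p_1$ and $q=q_1$. Except in Lemma~\ref{lem:period}(3) we are in the classical case.

\subsection{The period}
Let $\lambda,\mu$ be the roots of $(x-p_1)(x-p_2)-q$. Then $p,\lambda+\mu,\lambda\mu$ are coordinates, and $q=-(p-\lambda)(p-\mu)$. In these coordinates
\begin{equation}\label{eq:twoflow}
\{X,T_2^{[2]}\}=-q\,\frac{\partial X}{\partial p}\qquad(X\in\cA_2).
\end{equation}
For $W\in q\cA_2$ of weight $d+2$ we define the {\it period}
\[
\pi(W):=\frac12\int_\mu^\lambda\frac Wq\,dp .
\]
It lies in the space $\Lambda_{d+1}$ of antisymmetric forms of degree $d+1$ in two variables, which has dimension $\lfloor d/2\rfloor+1$.

\begin{Lemma}\label{lem:period}
Let $d\ge0$, and let $W\in q\cA_2$ have weight $d+2$.

\textup{(1)} We have $\pi(\{X,T_2\}^{[2]})=0$ for every cluster functional $X$. The periods of the $\{[T_a|T_b],T_2\}^{[2]}$ with $a<b$, $a+b=d+1$, form a basis of $\Lambda_{d+1}$.

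\textup{(2)} If $\pi(W)=0$, then $W=\{X,T_2\}^{[2]}$ for a cluster functional $X$ of weight $d+1$.

\textup{(3)} In both the classical and the quantum case $W=\{X+B,T_2\}^{[2]}$, where $X$ is a cluster functional and $B$ a bilocal generator, both of weight $d+1$.
\end{Lemma}

\begin{proof}
For $X\in\cA_2$ put $X^0(p_1,p_2):=X|_{q=0}$. By \eqref{eq:twoflow} the period of $\{X,T_2^{[2]}\}$ is $\frac12(X^0(\mu,\lambda)-X^0(\lambda,\mu))$. For a cluster functional $X^0$ is symmetric. For $[T_a|T_b]$ it is a nonzero multiple of $p_1^ap_2^b-p_1^bp_2^a$. This gives (1).

In (2) we first solve $W=\{X,T_2^{[2]}\}$ in $\cA_2$ by integrating \eqref{eq:twoflow}. Then $X^0$ is symmetric. After subtracting $X^0(\lambda,\mu)$ we have $X\in q\cA_2$, so $X$ is the density of a cluster functional.

The classical case of (3) follows from (1) and (2). In the quantum case we lift a classical solution. The error is $\hbar W'$ with $W'\in q\cA_2$ of smaller weight, and we use induction.
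\end{proof}

\subsection{The scattering phase}\label{subsec:phase}
Write a two-body Hamiltonian as $h=\frac12(p_1^2+p_2^2)+qe^g$, with $g=O(1)$. Now let $\lambda,\mu$ be the roots of $(x-p_1)(x-p_2)-qe^g$, so that $\lambda+\mu=p_1+p_2$ and $\frac12(\lambda^2+\mu^2)=h$. Again $p,\lambda+\mu,\lambda\mu$ are formal coordinates. We define the {\it phase} of $h$ by
\begin{equation}\label{eq:phase}
\Theta_h(\lambda,\mu):=\frac12\int_\mu^\lambda g\,dp .
\end{equation}
It is an antisymmetric power series without linear term.

\begin{Lemma}\label{lem:phase}
Two two-body Hamiltonians are related by a cluster gauge transformation if and only if they have the same phase.
\end{Lemma}

\begin{proof}
Let $h$ move by $\dot h=\{X^{[2]},h\}$. In the coordinates attached to $h$ this says $\dot h=-(\partial X^{[2]}/\partial p)\,q\partial_qh$, where $\partial_qh$ is taken at fixed $p_1,p_2$. Keep $p,\lambda,\mu$ fixed. Then $p_1$, $p_2$ and the value of $h$ are fixed, so $\dot q/q=\partial X^{[2]}/\partial p$. Also $qe^g$ is fixed, so $\dot g=-\partial X^{[2]}/\partial p$. The integral of this vanishes, as in Lemma~\ref{lem:period}(1).

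Conversely let $h,h'$ have the same phase, and let $h'-h=W+O(d+3)$ with $W$ of weight $d+2\ge3$. The part of degree $d+1$ of $\Theta_{h'}-\Theta_h$ is $\pi(W)$. So by Lemma~\ref{lem:period}(2) a cluster gauge transformation removes $W$. We repeat this for increasing $d$.
\end{proof}

\section{Classification of the integrable chains}\label{sec:class}

\subsection{The results}

\begin{Theorem}\label{thm:class}
Every integrable chain is gauge equivalent to $\sum_{k\ge0}c_kQ_k$, where $c_k\in\C[[\hbar]]$ and $(Q_k)$ is a hierarchy obtained from $(T_k)$ by a sequence of bilocal flows of increasing weight.
\end{Theorem}

\begin{Corollary}
An integrable chain commutes with a family of pairwise commuting local functionals of the form $T_k+O(k+1)$, one for each $k\ge1$.
\end{Corollary}

\begin{Theorem}\label{thm:compl}
Let $h$ be a two-body Hamiltonian.

\textup{(1)} There is a hierarchy $(Q_k)$ with $Q_2^{[2]}=h$. In particular $h$ has an integrable completion.

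\textup{(2)} Any two integrable completions of $h$ are related by a cluster gauge transformation $e^{\ad X}$ with $X^{[2]}=0$.
\end{Theorem}

Note that $Q_1^{[N]},\dots,Q_N^{[N]}$ are independent, since at $q=0$ they are multiples of the power sums of the momenta.

Both theorems follow from an infinitesimal statement. A {\it cocycle} is a pair $(W,U)$ of homogeneous local functionals of weights $d+2$, $d+3$ with
\begin{equation}\label{eq:cocycle}
\{U,T_2\}=\{W,T_3\}.
\end{equation}
The pairs $(\{X,T_2\},\{X,T_3\})$ are cocycles, both for local functionals and for bilocal generators $X$. In the first case we call them {\it coboundaries}.

\begin{Proposition}\label{prop:inf}
Let $(W,U)$ be a cocycle.

\textup{(1)} There are a local functional $X$ and a bilocal generator $B$ of weight $d+1$ such that $W-\{X+B,T_2\}$ and $U-\{X+B,T_3\}$ are $\C[\hbar]$-linear combinations of the $T_k$.

\textup{(2)} If $W$ is a cluster functional with $W^{[2]}=0$, then we can arrange that $B=0$, that $X$ is a cluster functional with $X^{[2]}=0$, and that $W=\{X,T_2\}$.
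\end{Proposition}

\subsection{Reduction of cocycles}\label{subsec:reduce}
In \S\S\ref{subsec:reduce},\,\ref{subsec:bound} we are in the classical case. Put
\[
\omega_{\vec n}:=\sum(n_i-n_{i-1})p_i,\qquad
\omega'_{\vec n}:=\sum(n_i-n_{i-1})p_i^2 .
\]
By \eqref{eq:bracket} the coefficient of $q^{\vec n}$ in \eqref{eq:cocycle} is the equation
\begin{equation}\label{eq:coeff}
\omega_{\vec n}U_{\vec n}-\omega'_{\vec n}W_{\vec n}
=\sum_{\vec m+e_l=\vec n}\bigl(\partial_{e_l}U_{\vec m}-s_l\,\partial_{e_l}W_{\vec m}+W_{\vec m}\,\partial_{\vec m}s_l\bigr).
\end{equation}
Induction on the degree gives the following:
\begin{equation}\label{eq:Uzero}
\text{if $U_0=0$ and $W$ vanishes in degrees $<m$, then so does $U$.}
\end{equation}

For $\vec n\ne0$ let $j$ be the largest index with $n_{j-1}\ne0$. We say that $W_{\vec n}$ is {\it reduced} if it does not involve $p_j$. As $\omega_{\vec n}$ does involve $p_j$, every polynomial is congruent modulo $\omega_{\vec n}$ to a unique reduced one. For $d\ge0$ let $\cR_d$ be the space of cocycles such that $W_0=U_0=0$, all $W_{\vec n}$ are reduced, and $W_{e_0}\in\C\,p_0^d$. Put $\cR_d=0$ for $d<0$.

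\begin{Lemma}\label{lem:reduce}
Every cocycle is the sum of an element of $\cR_d$, a coboundary, and a pair $(cT_{d+2},c'T_{d+3})$. If $W$ is a cluster functional, we can take the coboundary of a cluster functional.
\end{Lemma}

\begin{proof}
{\bf (a)} {\it Degree $0$.} By \eqref{eq:coeff} for $\vec n=e_0$,
\begin{equation}\label{eq:deg0}
(\partial_0-\partial_1)U_0=s_0(\partial_0-\partial_1)W_0\quad\text{on }p_0=p_1.
\end{equation}
Suppose that some mixed second derivative of $W_0$ or $U_0$ is nonzero. Take the largest $R\ge1$ such that $u:=\partial_1\partial_{R+1}U_0$ and $w:=\partial_1\partial_{R+1}W_0$ are not both $0$. Then $u,w$ involve only $p_1,\dots,p_{R+1}$. Applying $\partial_{R+1}$ to \eqref{eq:deg0} gives $u=2p_1w$. Applying $\partial_{-R}$ and shifting gives $u=2p_{R+1}w$. Hence $u=w=0$, a contradiction. So $W_0$ and $U_0$ are multiples of power sums. After subtracting $(cT_{d+2},c'T_{d+3})$ we have $W_0=U_0=0$. If $d<0$, then $W=0$ for reasons of weight, and $U=0$ by \eqref{eq:Uzero}. So let $d\ge0$.

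{\bf (b)} {\it Degree $1$.} Now \eqref{eq:coeff} gives $U_{e_l}=s_lW_{e_l}$. Let $w_l$ be the restriction of $W_{e_l}$ to $p_l=p_{l+1}$. Take the smallest $R\ge0$ such that $w_0$ involves only $p_{-R},\dots,p_{R+1}$, and suppose that $R\ge1$. Put $k=R+1$. For $\vec n=e_0+e_k$ the right hand side of \eqref{eq:coeff} is
\[
(s_0-s_k)(\partial_{e_k}W_{e_0}-\partial_{e_0}W_{e_k}).
\]
The left hand side vanishes on $p_0=p_1$, $p_k=p_{k+1}$. On this subspace we therefore have $\partial_kw_0=-\partial_1w_k$. The first expression involves no momenta to the right of $p_k$, and the second none to the left of $p_1$. So both are equal to a polynomial $\psi(p_1,\dots,p_k)$.

Choose a homogeneous $\chi(p_1,\dots,p_k)$ with $\partial_1\partial_k\chi=\psi$, and let $X$ have the density $\chi$. Then $\{X,T_2\}_{e_l}=(\partial_{l+1}-\partial_l)X$ involves only $p_{l-R},\dots,p_{l+R+1}$, and
\[
\partial_k\{X,T_2\}_{e_0}=\psi,\qquad \partial_1\{X,T_2\}_{e_k}=-\psi .
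\]
So subtracting the coboundary of $X$ lowers $R$, and it does not affect degree $0$. Eventually $R=0$, that is $w_0\in\C\,p_0^d$. If $W$ is a cluster functional, then $R=0$ from the start.

{\bf (c)} {\it Division.} The coboundary of the functional with density $fq^{\vec n}$ adds $\omega_{\vec n}f$ to $W_{\vec n}$, and likewise to its shifts. Otherwise it changes $W$ only in higher degree. So we can make the $W_{\vec n}$ reduced, one degree after the other. The degree is bounded by the weight, so the process stops. For a cluster functional $W$ it uses only cluster functionals.
\end{proof}

\subsection{The upper bound}\label{subsec:bound}

\begin{Lemma}\label{lem:bound}
For $d\ge0$ we have $\dim\cR_d\le\lfloor d/2\rfloor+1$.
\end{Lemma}

\begin{proof}
The condition $W_{e_0}=0$ defines a subspace of codimension at most $1$. We will embed this subspace into $\Lambda_{d-1}$, which has dimension $\lfloor d/2\rfloor$. Let $(W,U)$ be a nonzero element of it. Then $W\ne0$ by \eqref{eq:Uzero}. Let $m\ge2$ be the lowest degree occurring in $W$.

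{\bf (a)} {\it The terms of degree $m$.} For $\vec m$ of degree $m$ we have $\omega_{\vec m}U_{\vec m}=\omega'_{\vec m}W_{\vec m}$. Thus $W_{\vec m}=0$ implies $U_{\vec m}=0$. If $W_{\vec m}\ne0$, then $\omega_{\vec m}$ divides $\omega'_{\vec m}$, because $W_{\vec m}$ is reduced. A quadratic form of rank at least $3$ is irreducible. Hence
\[
\vec m=n\alpha_{ij},\qquad U_{\vec m}=(p_i+p_j)W_{\vec m}
\]
for some $n\ge1$ and $i<j$.

We claim that $W_{\vec m}$ involves only $p_i,\dots,p_{j-1}$. Suppose that the last momentum occurring in it is $p_k$ with $k>j$. Take $\vec n=\vec m+e_k$ in \eqref{eq:coeff}. As $m\ge2$, the vectors $\vec n-e_l$ with $l\ne k$ have disconnected support and do not contribute. So the right hand side is $(p_i+p_j-s_k)\partial_kW_{\vec m}$. The left hand side vanishes for $p_j=p_i$, $p_{k+1}=p_k$. Since $W_{\vec m}$ involves neither $p_j$ nor $p_{k+1}$, we get $\partial_kW_{\vec m}=0$, a contradiction. If the first momentum is $p_k$ with $k<i$, we argue in the same way with $\vec m+e_{k-1}$.

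In particular $W_{\alpha_{13}}=w(p_1,p_2)$ for a form $w$ of degree $d-2$, which is $0$ if $m>2$. We put
\[
v(x,y):=\frac{\partial}{\partial y}\bigl((x-y)^2w(x,y)\bigr).
\]
It depends linearly on $W$, and $v=0$ implies $w=0$. So it is enough to show that $v$ is antisymmetric and that $w\ne0$.

{\bf (b)} {\it Two crossing resonances.} Let $j=i+m$. Put $\alpha=\alpha_{ij}$ and $\beta=\alpha_{j-1,j+1}$, and let $\Pi$ be the subspace
\[
p_i=p_j=:x,\qquad p_{j-1}=p_{j+1}=:y.
\]
The four indices are distinct. Let $\eta^2=0$. Then $H=T_2+\eta W$ and $K=T_3+\eta U$ commute. We bring them into Birkhoff normal form near $\Pi$. As coefficients we allow rational functions of the momenta whose denominators do not vanish identically on $\Pi$. We work modulo the Poisson ideal spanned by the $q^{\vec n}$ which do not divide $q^{\alpha+\beta}$.

Among the remaining $\vec n\ne0$, the form $\omega_{\vec n}$ vanishes on $\Pi$ only for $\vec n=\alpha,\beta,\alpha+\beta$. We call the others nonresonant. Successively in each degree we apply $\exp(-\ad\sum H_{\vec n}q^{\vec n}/\omega_{\vec n})$ to $H$ and $K$, with the sum over the nonresonant $\vec n$ of that degree. This gives
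\[
H=\frac12\sum p_k^2+Aq^\alpha+Cq^\beta+Eq^{\alpha+\beta}.
\]
Then $K$ has no nonresonant terms either, as one sees from the coefficient in $\{K,H\}=0$ of such a term of lowest degree. The coefficients of $q^\alpha$ and $q^\beta$ in $\{K,H\}=0$ give
\[
K_\alpha=(p_i+p_j)A,\qquad K_\beta=(p_{j-1}+p_{j+1})C.
\]
The coefficient of $q^{\alpha+\beta}$, restricted to $\Pi$, is then $2(x-y)(A\,\partial_\alpha C-C\,\partial_\beta A)$. Thus
\begin{equation}\label{eq:crossing}
A\,\partial_\alpha C=C\,\partial_\beta A\quad\text{on }\Pi .
\end{equation}

Since $W$ has no terms of degree $<m$, the coefficients of $\eta$ in $A$ and $C$ are $W_\alpha$ and $W_\beta$. At $\eta=0$ the first step of the normalization turns $\sum q_k$ into $-\frac12\{\sum q_k/\omega_{e_k},\sum q_k\}$ plus terms of higher degree. By \eqref{eq:bracket} the coefficient of $q_kq_{k+1}$ in this is $\frac12(\omega_{e_k}^{-2}+\omega_{e_{k+1}}^{-2})$. Hence on $\Pi$
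\[
C|_{\eta=0}=(x-y)^{-2},\qquad \partial_\alpha C|_{\eta=0}=2(x-y)^{-3}.
\]

Let $m\ge3$. Then $W_\beta=0$, and the coefficient of $\eta$ in \eqref{eq:crossing} says that
\[
\partial_{j-1}\bigl((p_i-p_{j-1})^2W_\alpha\bigr)=0.
\]
As $W_\alpha$ is a polynomial, this forces $W_\alpha=0$.

Let $m=2$. Then $A=(x-y)^{-2}+\eta\,w(x,y)$ and $C=(x-y)^{-2}+\eta\,w(y,x)$ on $\Pi$, and
\[
\frac{\partial_\beta A}{A}=\frac2{x-y}+\eta\,v(x,y),\qquad
\frac{\partial_\alpha C}{C}=\frac2{x-y}-\eta\,v(y,x).
\]
So $v$ is antisymmetric by \eqref{eq:crossing}.

{\bf (c)} {\it Multiples.} Suppose that $w=0$. By (a) and (b) there is then a vector $\vec m=n\alpha_{ij}$ of degree $m$ with $n\ge2$ and $W_{\vec m}\ne0$. Take $\vec n=\vec m+e_j$ in \eqref{eq:coeff}. For $l\ne j$ the last entry of $\vec n-e_l$ is $1$. So this vector has the form found in (a) only if it is $\alpha_{i,i+2}$, which does not contribute as $w=0$. Since $\partial_{e_j}W_{\vec m}=0$ and $\partial_{\vec m}s_j=-n$, the right hand side is $(1-n)W_{\vec m}$. The left hand side vanishes for $p_j=p_{j+1}=p_i$. Hence $W_{\vec m}=0$, a contradiction.
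\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inf}]
We begin with the classical case. Consider the cocycles of the $[T_a|T_b]$ with $a<b$, $a+b=d+1$. They have no terms of degree $0$. By Lemma~\ref{lem:reduce} they can be moved into $\cR_d$ by coboundaries of cluster functionals. By Lemma~\ref{lem:period}(1) the resulting $\lfloor d/2\rfloor+1$ elements are linearly independent. So they span $\cR_d$ by Lemma~\ref{lem:bound}, and (1) follows from Lemma~\ref{lem:reduce}.

In (2) we have $W_0=0$, so this argument gives $W=\{X+B,T_2\}$ with a cluster functional $X$. Taking the period of $W^{[2]}=0$ shows that $B=0$. After subtracting a multiple of $T_{d+1}$ from $X$ we have $X^{[2]}\in q_1\cA_2$. By \eqref{eq:twoflow} $X^{[2]}$ is a function of $\lambda,\mu$ alone, and therefore it is $0$.

In the quantum case we apply the classical result to $(W,U)$ modulo $\hbar$, and subtract lifts of all the terms which it provides. In (2) we lift $X$ monomial by monomial, so that it stays a cluster functional with $X^{[2]}=0$. What remains is $\hbar$ times a cocycle of smaller weight, which satisfies the same assumptions. We conclude by induction on the weight.
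\end{proof}

\subsection{Proofs of the theorems}
We will use the following observation. Let $\{H,K\}=\{H',K'\}=0$, where $H=T_2+O(3)$ and $K=T_3+O(4)$. Assume that for some $d\ge1$
\begin{equation}\label{eq:step}
H'-H=O(d+2),\qquad K'-K=O(d+3).
\end{equation}
Then the parts $W,U$ of weights $d+2$, $d+3$ of these differences form a cocycle. Indeed, \eqref{eq:cocycle} is the part of weight $d+4$ of $\{H',K'\}-\{H,K\}=0$.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $H'$ be an integrable chain with charge $K'$. Suppose that, after a gauge transformation of $H'$ and $K'$, \eqref{eq:step} holds with $H$ and $K$ linear combinations of the members of a hierarchy $(Q_k)$. For $d=1$ we can take $Q_k=T_k$. Let $X,B$ be given by Proposition~\ref{prop:inf}(1). We apply $e^{-\ad X}$ to $H',K'$, and the bilocal flow of $B$ to $(Q_k)$. By Lemma~\ref{lem:flow} the new $W,U$ are linear combinations of the $T_k$. We add the same combinations of the $Q_k$ to $H,K$. Then \eqref{eq:step} holds with $d+1$ in place of $d$. The process converges in each weight.
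\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compl}]
(1) Suppose that $(Q_k)$ is a hierarchy with $h-Q_2^{[2]}=O(d+2)$. For $d=1$ we take $(T_k)$. The part of weight $d+2$ of the difference lies in $q_1\cA_2$. By Lemma~\ref{lem:period}(3) and Lemma~\ref{lem:flow} we can remove it by a cluster gauge transformation and a bilocal flow. The limit of the hierarchies so obtained is the required one.

(2) Let $H=Q_2$ be as in (1), and let $H'$ be another integrable completion, with charge $K'$. Suppose that \eqref{eq:step} holds with a linear combination $K$ of the $Q_k$. Then $W$ is a cluster functional with $W^{[2]}=0$. Take $X$ as in Proposition~\ref{prop:inf}(2). We apply $e^{-\ad X}$ to $H',K'$, and add a suitable combination of the $Q_k$ to $K$. Then $H'$ is still a completion of $h$, and \eqref{eq:step} holds for $d+1$. In the limit $H'=H$.
\end{proof}

\section{Explicit formulas in terms of a three-term recurrence}\label{sec:explicit}

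From now on we are in the classical case. Let $\Theta(x,y)$ be an antisymmetric power series without linear term, and put $\theta:=\partial\Theta/\partial x$. For a monic polynomial $P$ let $\theta(x;P)$ be the sum of $\theta(x,y)$ over the roots $y$ of $P$. We keep $P_0=1$, $P_1=x-p_1$, and replace \eqref{eq:toda} by
\begin{equation}\label{eq:rec}
P_{N+1}=(x-p_{N+1})P_N-q_N\rem_{P_N}\Bigl(P_{N-1}\,e^{\theta(x;P_{N+1})-\theta(x;P_{N-1})}\Bigr).
\end{equation}
Here $\rem_{P_N}$ is the remainder of the Weierstrass division by $P_N$. Iteration in powers of $q_N$ shows that \eqref{eq:rec} has a unique monic solution $P_{N+1}\in\cA_{N+1}[x]$ of degree $N+1$. We define $Q_0^{\Theta}:=T_0$ and
\[
\sum_{k\ge1}(Q_k^{\Theta})^{[N]}x^{-k}:=-\log(x^{-N}P_N).
\]
We also put $f(x,y):=(x-y)e^{-\theta(x,y)}$ and $f(x;P):=P(x)e^{-\theta(x;P)}$.

\begin{Theorem}\label{thm:closed}
\textup{(1)} The $Q_k^\Theta$ form a hierarchy, and the phase of $(Q_2^{\Theta})^{[2]}$ is $\Theta$.

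\textup{(2)} An integrable completion of $h$ is related to $Q_2^\Theta$ by a cluster gauge transformation if and only if $\Theta=\Theta_h$.

\textup{(3)} If $\Theta$ converges, then so does each $P_N$. The roots $\lambda_j$ of $P_N$ and the functions $\vartheta_j:=r_N+\log f(\lambda_j;P_{N-1})$ are then canonical coordinates at a general point. Let the $p_i$ be distinct and $q\to0$, and number the roots so that $\lambda_j\to p_j$. Then
\begin{equation}\label{eq:scatter}
e^{\vartheta_j-r_j}\longrightarrow\prod_{i<j}f(p_j,p_i)\prod_{i>j}f(p_j,p_i)^{-1}.
\end{equation}
\end{Theorem}

Formula \eqref{eq:scatter} expresses that the scattering factorizes, with two-body shift $\log f(x,y)^2$. For $\Theta=0$ this is Moser's result \cite{Mo}. The use of the roots of all the $P_m$ in the proof is a classical counterpart of the recursive integrals of Kharchev and Lebedev \cite{KL}.

\begin{proof}
Give $x$ the weight $1$. The exponential in \eqref{eq:rec} is $1+O(1)$, so $Q_k^\Theta=T_k+O(k+1)$. Let $\widetilde P_l$ be the polynomials of the particles $k+1,k+2,\dots$. For $q_k=0$ the products $P_k\widetilde P_l$ satisfy \eqref{eq:rec}: the roots of $P_k$ cancel in the exponent, and the factor $P_k$ can be taken out of the remainder. This proves \eqref{eq:additive}. For two particles we have $g=\theta(p,\lambda)+\theta(p,\mu)$ in the notation of \S\ref{subsec:phase}, so \eqref{eq:phase} gives the phase $\Theta$.

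Assume that $\Theta$ converges. Then $P_N$ converges near $p=q=0$ by the implicit function theorem. At a general point all $q_m$ are nonzero and all $P_m$ have simple roots. Evaluating \eqref{eq:rec} gives
\begin{equation}\label{eq:bethe}
f(\lambda;P_{m+1})=-q_mf(\lambda;P_{m-1})\qquad\text{if }P_m(\lambda)=0 .
\end{equation}
By induction $P_m$ and $P_{m+1}$ have no common root. The sum of the roots of $P_m$ is $\sigma_m:=p_1+\dots+p_m$, and
\[
\sum_{i=1}^Ndr_i\wedge dp_i=\sum_{m=1}^{N-1}d\log q_m\wedge d\sigma_m+dr_N\wedge d\sigma_N .
\]
We write $d\sigma_m$ as the sum of the $d\lambda$, and in the term of $\lambda$ we substitute for $q_m$ from \eqref{eq:bethe}. A root $\lambda$ of $P_m$ and a root $\mu$ of $P_{m+1}$, with $m+1<N$, contribute
\[
d\log f(\lambda,\mu)\wedge d\lambda-d\log f(\mu,\lambda)\wedge d\mu .
\]
This is the differential of $\log(\lambda-\mu)\,d(\lambda-\mu)-d\Theta(\lambda,\mu)$, so it is $0$. For $m+1=N$ only the first summand occurs, and by the same identity it equals $d\log f(\mu,\lambda)\wedge d\mu$. Hence
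\[
\sum dr_i\wedge dp_i=\sum d\vartheta_j\wedge d\lambda_j .
\]
In particular the $Q_k^\Theta$ commute. Each weight component of $\{Q_k^\Theta,Q_l^\Theta\}$ depends on finitely many coefficients of $\Theta$. So they also commute for formal $\Theta$. This proves (1), and (2) follows from Lemma~\ref{lem:phase} and Theorem~\ref{thm:compl}(2).

It remains to prove \eqref{eq:scatter}. For $m\ge j$ let $\lambda^m$ be the root of $P_m$ near $p_j$, and put $E_m:=e^{r_m}f(\lambda^m;P_{m-1})$. Then $E_je^{-r_j}\to\prod_{i<j}f(p_j,p_i)$ and $E_N=e^{\vartheta_j}$. By \eqref{eq:bethe}
\[
\frac{E_{m+1}}{E_m}=-\frac{f(\lambda^{m+1};P_m)}{f(\lambda^m;P_{m+1})}\longrightarrow\frac1{f(p_j,p_{m+1})},
\]
because $f(\lambda^{m+1},\lambda^m)/f(\lambda^m,\lambda^{m+1})\to-1$.
\end{proof}

\section{Comparison with the generalized Kummer varieties}\label{sec:kummer}

\subsection{The lattice energy}
For a local functional $F$ let $\langle F\rangle\in\C[[q]]$ be the value of its density at $p_i=0$, $q_i=q$. For a chain this is the energy per particle of the equally spaced lattice at rest.

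Let $h$ be a two-body Hamiltonian whose interaction depends on the momenta only through $p_1-p_2$. By \eqref{eq:phase} its phase depends only on $\lambda-\mu$. So we can write
\begin{equation}\label{eq:G}
\Theta_h(\lambda,\mu)=\frac12\int_0^{\lambda-\mu}\log G(x)\,dx,\qquad
\log G(x)=\sum_{k\ge1}t_kx^{2k}.
\end{equation}
Let $\varphi$ be the multiplicative characteristic class given by the series $\varphi(x)=G(x)^{1/2}$. Let $K_n$ be the generalized Kummer variety of dimension $2n-2$. This is the fibre over $0$ of the summation map from the Hilbert scheme of $n$ points on an abelian surface.

\begin{Theorem}\label{thm:kummer}
For every integrable completion $H$ of such an $h$,
\[
\langle H\rangle=\sum_{n\ge1}\frac{(-1)^{n-1}q^n}{n^3}\int_{K_n}\varphi(T_{K_n}).
\]
\end{Theorem}

We will show that both sides are determined by the same equation. For a sequence $m_0=1,m_1,m_2,\dots$ put
\[
Y(x):=x\exp\Bigl(-\sum_{k\ge1}\frac{m_k}{kx^k}\Bigr),\qquad
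\cG(x):=\exp\Bigl(\sum_{k\ge0}\frac{(-1)^km_k}{k!}(\log G)^{(k)}(x)\Bigr).
\]
The equation is
\begin{equation}\label{eq:loop}
Y=x-q\,[\cG/Y]_-,
\end{equation}
where $[\ \ ]_-$ keeps the negative powers of $x$. Iteration shows that it has a unique solution with $m_k\in q\,\Q[t_1,t_2,\dots][[q]]$ for $k\ge1$. Modulo any power of $q$ only finitely many $m_k$ are nonzero.

\begin{Lemma}\label{lem:energy}
We have $\langle H\rangle=m_2/2$ for the solution of \eqref{eq:loop}.
\end{Lemma}

\begin{proof}
For a local functional $F$ the derivative $\partial F/\partial r_0=(q_0\partial_{q_0}-q_{-1}\partial_{q_{-1}})F$ vanishes on the lattice, by shift invariance. The bracket $\{X,F\}$ has the density
\[
\frac{\partial X}{\partial r_0}\frac{\partial F}{\partial p_0}-\frac{\partial X}{\partial p_0}\frac{\partial F}{\partial r_0},
\]
so $\langle\{X,F\}\rangle=0$. Thus $\langle H\rangle$ is gauge invariant. By Theorem~\ref{thm:closed} we may take $H=Q_2^\Theta$, with $\theta(x,y)=\frac12\log G(x-y)$.

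Put $m_k:=k\langle Q_k^\Theta\rangle$ for $k\ge1$. This is divisible by $q^{\lceil k/2\rceil}$. For a cluster functional $F$, the value of $F^{[N+1]}-F^{[N]}$ on the lattice is $\langle F\rangle$ modulo $q^{N+1}$. So, in the $q$-adic topology of $\C((x))[[q]]$, the quotient $P_{N+1}/P_N$ tends to $Y$, and the exponential in \eqref{eq:rec} tends to $\cG$. Now divide \eqref{eq:rec} by $P_N$, and use that $\rem_{P_N}(g)/P_N=[g/P_N]_-$ for a power series $g$. In the limit we get \eqref{eq:loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kummer}]
We may treat the $t_k$ as formal variables. For a smooth projective surface $\Sigma$ put
\[
Z_s(\Sigma):=\sum_{n\ge0}z^n\int_{\operatorname{Hilb}^n(\Sigma)}\varphi(T)\,e^{sc_1(T)},
\]
where $T$ is the tangent bundle. Nieper-Wi\ss kirchen \cite[Theorem~1]{NW} proved that, if $c_1(\Sigma)^2\ne0$, then
\begin{equation}\label{eq:NW}
\sum_{n\ge1}z^n\int_{K_n}\varphi(T_{K_n})=\frac1{c_1(\Sigma)^2}(z\partial_z)^2\log\frac{Z_1(\Sigma)Z_{-1}(\Sigma)}{Z_0(\Sigma)^2}.
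\end{equation}
We take $\Sigma=\mathbb P^2$ and express the right hand side by the leading term of a partition function on $\C^2$. The same localization and passage to the limit are used for other integrals over Hilbert schemes in \cite[Sect.~3,\,4]{GNY}.

Let $Z(\ve_1,\ve_2;z)$ be the partition function \eqref{eq:Z} at $\tau=0$. At a fixed point of $\operatorname{Hilb}^n(\C^2)$ we have $c_1(T)=n(\ve_1+\ve_2)$. So by Bott's formula $Z_s(\Sigma)$ is the nonequivariant limit of
\[
\prod_a Z\bigl(\ve_1^a,\ve_2^a;ze^{s(\ve_1^a+\ve_2^a)}\bigr),
\]
where $\ve_1^a,\ve_2^a$ are the tangent weights at the torus fixed points $a$ of $\Sigma$. By Proposition~\ref{prop:app} the function $\ve_1\ve_2\log Z$ is regular at $\ve_1=\ve_2=0$. Let $\Phi_0(z)$ be its value there. The logarithm in \eqref{eq:NW} is therefore
\[
\sum_a\frac{(\ve_1^a+\ve_2^a)^2}{\ve_1^a\ve_2^a}\,(z\partial_z)^2\Phi_0=c_1(\Sigma)^2\,(z\partial_z)^2\Phi_0,
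\]
as all other terms have positive degree in the weights. So the left hand side of \eqref{eq:NW} is $(z\partial_z)^4\Phi_0$. By Proposition~\ref{prop:app} and Lemma~\ref{lem:energy} we have $z\partial_z\Phi_0=-\langle H\rangle|_{q=-z}$. Comparing coefficients gives the theorem.
\end{proof}

\begin{Remark}
Equation \eqref{eq:loop} is a formal version of Sutherland's asymptotic Bethe ansatz for the classical ground state \cite{Su}. To see the relation, think of the $m_k$ as the moments of a measure $\rho$ on an interval. As $Y+q\cG/Y$ is regular, the two boundary values of $Y$ have the product $q\cG$. This says that $\int\log\frac{(x-y)^2}{G(x-y)}\,d\rho(y)=\log q$ on the interval. We have not used this interpretation.
\end{Remark}

\subsection{Explicit computations: pair potentials}
Let $h=\frac12(p_1^2+p_2^2)+V(q)$, and write $\log(V/q)=\sum_{k\ge1}\gamma_kV^k$. For $\mu=-\lambda$ we have $V=\lambda^2-p^2$, and
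\[
\int_{-\lambda}^{\lambda}(\lambda^2-p^2)^k\,dp=\frac{(2\lambda)^{2k+1}}{(2k+1)\binom{2k}{k}}.
\]
Hence \eqref{eq:phase} and \eqref{eq:G} give $t_k=\gamma_k/\binom{2k}{k}$.

For $V=q+aq^2+bq^3+\cdots$ we get $t_1=a/2$ and $t_2=b/6-a^2/4$. Equation \eqref{eq:loop} gives
\begin{align*}
\langle H\rangle&=q+3t_1q^2+(14t_1^2+20t_2)q^3+\cdots\\
&=q+\frac32a\,q^2+\Bigl(\frac{10}3b-\frac32a^2\Bigr)q^3+\cdots .
\end{align*}
This agrees with the Chern numbers $c_2=24$ of $K_2$ and $c_2^2=756$, $c_4=108$ of $K_3$ listed in \cite{NW}.

For $V=q/(1-q)^2$ one finds $G=1+x^2$. An integrable completion is the hyperbolic Sutherland system $\frac12\sum p_i^2+\sum_{i<j}V(q^{\alpha_{ij}})$; see \cite{Su}. Its lattice energy is $\sum_{k,l\ge1}kq^{kl}$. So Theorem~\ref{thm:kummer} says that the Euler number of $K_n$ is $n^3\sum_{k\mid n}k$, as in \cite{GS}.

For $G=\prod_j(1+b_jx^2)$ the coefficient of $q^n\prod_jb_j^{k_j}$ in $\langle H\rangle$ is $n^{-3}\int_{K_n}\prod_jc_{2k_j}$. Thus all Chern numbers of $K_n$ occur in lattice energies. We do not settle the question, raised in \cite{NW}, whether they are all positive.

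\appendix
\section{The leading part of the rank one partition function}\label{sec:app}

Here we derive \eqref{eq:loop} from the Hilbert schemes of $\C^2$. The cancellation of poles in Lemma~\ref{lem:poles} is Nekrasov's argument for $qq$-characters \cite{Ne}, applied to a general multiplicative class.

\subsection{The partition function}
Put $\ve:=\ve_1+\ve_2$ and $M:=(1-e^{\ve_1})(1-e^{\ve_2})$. The content of the box $(i,j)$ is $c=(i-1)\ve_1+(j-1)\ve_2$. For a Young diagram $\nu$ let $V_\nu$ be the sum of $e^c$ over its boxes. The tangent space to the Hilbert scheme at the corresponding fixed point has the character
\[
\cT_\nu=V_\nu^*+e^{\ve}V_\nu-MV_\nu V_\nu^*,
\]
where $*$ changes the signs of $\ve_1,\ve_2$; see \cite[Chap.~5]{Na}. We have
\[
D_\nu:=1-MV_\nu=\sum_{\rm add}e^c-\sum_{\rm rem}e^{c+\ve},
\]
with sums over the addable and the removable boxes. We put $m_k(\nu):=\sum_{\rm add}c^k-\sum_{\rm rem}(c+\ve)^k$ and
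\[
Y_\nu(x):=\frac{\prod_{\rm add}(x-c)}{\prod_{\rm rem}(x-c-\ve)}=x\exp\Bigl(-\sum_{k\ge1}\frac{m_k(\nu)}{kx^k}\Bigr).
\]
Adding a box of content $c$ changes $m_k(\nu)$ by $-\ve_1\ve_2\delta_k(c)$, where $\delta_k$ is the polynomial
\[
\delta_k(x):=\frac{(x+\ve)^k-(x+\ve_1)^k-(x+\ve_2)^k+x^k}{\ve_1\ve_2}.
\]
In particular $m_0(\nu)=1$, $m_1(\nu)=0$ and $m_2(\nu)=-2\ve_1\ve_2|\nu|$. With further formal variables $\tau_2,\tau_3,\dots$ we define
\begin{equation}\label{eq:Z}
Z:=\sum_\nu Z_\nu,\qquad
Z_\nu:=z^{|\nu|}\prod_{w}\frac{\varphi(w)}{w}\,\exp\Bigl(\sum_{k\ge2}\frac{\tau_km_k(\nu)}{\ve_1\ve_2}\Bigr),
\end{equation}
where $w$ runs through the weights of $\cT_\nu$. For a function $F$ of diagrams we write $\mathbb E(F):=Z^{-1}\sum_\nu Z_\nu F(\nu)$.

\begin{Proposition}\label{prop:app}
At $\tau=0$ the series $\ve_1\ve_2\log Z$ in $z$ and the $t_k$ has coefficients in $\Q[\ve_1,\ve_2]$. Its value $\Phi_0$ at $\ve_1=\ve_2=0$ satisfies $z\partial_z\Phi_0=-m_2/2$, where $(m_k)$ is the solution of \eqref{eq:loop} with $q=-z$.
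\end{Proposition}

\subsection{Cancellation of poles}
Let $\ell:=\log\varphi$, and define $\cG_\nu(x)$ by
\begin{align*}
\log\cG_\nu(x):={}&\sum_{k\ge0}\frac{(-1)^km_k(\nu)}{k!}\bigl(\ell^{(k)}(x)+\ell^{(k)}(x+\ve)\bigr)\\
&+\ell(\ve_1)+\ell(\ve_2)-\ell(\ve)-\sum_{k\ge2}\tau_k\delta_k(x).
\end{align*}
As a series in the $t_k$ and $\tau_k$, it has coefficients which are polynomials in $x,\ve_1,\ve_2$ and the $m_k(\nu)$.

\begin{Lemma}\label{lem:poles}
With all rational functions expanded at $x=\infty$,
\[
\mathbb E\bigl(Y_\nu(x+\ve)\bigr)=x+\ve+z\,\bigl[\mathbb E\bigl(\cG_\nu(x)/Y_\nu(x)\bigr)\bigr]_- .
\]
\end{Lemma}

\begin{proof}
Let $\nu'$ be obtained from $\nu$ by adding a box of content $c$. Using $M^*=e^{-\ve}M$ we get
\[
\cT_{\nu'}-\cT_\nu=e^{-c}D_\nu+e^{c+\ve}D_\nu^*-M=(e^{-c}D_\nu-1)+(e^{c+\ve}D_{\nu'}^*+1).
\]
As $\varphi$ is even, the first expression shows that the factors with $\varphi$ and $\tau$ in \eqref{eq:Z} are multiplied by $\cG_\nu(c)$. The second shows that the product of the weights is multiplied by $Y_\nu'(c)\Res_{x=c}Y_{\nu'}(x+\ve)$. Hence
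\[
Z_{\nu'}\Res_{x=c}Y_{\nu'}(x+\ve)=z\,Z_\nu\Res_{x=c}\frac{\cG_\nu(x)}{Y_\nu(x)} .
\]
All poles are simple. Those of $Y_{\nu'}(x+\ve)$ correspond to the removable boxes of $\nu'$, and those of $1/Y_\nu$ to the addable boxes of $\nu$. So each coefficient of $\sum_\nu Z_\nu\bigl(Y_\nu(x+\ve)-z\cG_\nu(x)/Y_\nu(x)\bigr)$ is a polynomial in $x$. Finally, the polynomial part of $Y_\nu(x+\ve)$ is $x+\ve$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:app}]
We call a series in $z$, the $t_k$ and the $\tau_k$ regular if its coefficients lie in $\Q[\ve_1,\ve_2]$. Put $M_k:=\mathbb E(m_k)$. For a polynomial $F$ in the $m_j$ and $k\ge2$ we have
\begin{equation}\label{eq:factor}
\mathbb E(m_kF)=\Bigl(M_k+\ve_1\ve_2\frac{\partial}{\partial\tau_k}\Bigr)\mathbb E(F).
\end{equation}
Suppose that all $M_k$ are regular modulo $z^n$; this is clear for $n=1$. By \eqref{eq:factor} the same holds for all $\mathbb E(F)$. By Lemma~\ref{lem:poles} the coefficients of $\mathbb E(Y_\nu(x))$ are then regular modulo $z^{n+1}$. The coefficient of $x^{1-k}$ in $Y_\nu$ is $-m_k/k$ plus a polynomial in the $m_j$ with $j<k$. By \eqref{eq:factor} and induction on $k$, all $M_k$ are regular modulo $z^{n+1}$. Thus they are regular.

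Now put $\ve_1=\ve_2=0$. Then \eqref{eq:factor} shows that $\mathbb E$ is multiplicative on polynomials in the $m_k$. So at $\tau=0$ Lemma~\ref{lem:poles} becomes \eqref{eq:loop} for the $M_k$, with $q=-z$. The proposition follows, because $z\partial_z(\ve_1\ve_2\log Z)=-M_2/2$ and $Z|_{z=0}=1$.
\end{proof}

\end{document}
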